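# A short proof of the convergence of the $L_p$ Christoffel–Minkowski flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ivaki's theorem that the expanding flow with speed $\varphi h^{2-p}\sigma_k$, $p\ge k+1$, converges after normalization to a solution of the $L_p$ Christoffel–Minkowski problem. The proof includes the critical exponent $p=k+1$. It uses no monotone functional, no parabolic gradient estimate, no evolution equation for the curvature tensor and no uniqueness theorem for the limit. It also gives a rate of convergence.

## 1. Introduction

Let $g$ and $\nabla$ be the round metric and connection of $\mathbb S^n$, and put $A[f]=\nabla^2f+fg$. *Strictly convex* means that all principal curvatures are positive. If $f$ is the support function of a smooth, closed, strictly convex hypersurface, the eigenvalues of $A[f]$ are its principal radii. Let $\sigma_k$ be the $k$th elementary symmetric function, normalized by $\sigma_k(1,\dots,1)=1$.

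Fix a positive $\varphi\in C^\infty(\mathbb S^n)$ and a smooth, closed, strictly convex hypersurface $M_0\subset\mathbb R^{n+1}$ with the origin in its interior. Starting from a parametrization of $M_0$, consider the flow
$$
\partial_tX=\varphi(\nu)\,\langle X,\nu\rangle^{2-p}\,\sigma_k\,\nu, \tag{1}
$$
where $\nu$ is the outer unit normal and $\sigma_k$ is evaluated on the principal radii. Let $H(\cdot,t)$ be the support function of the evolving hypersurface $M_t$. Define
$$
\tilde M_t=\frac{M_t}{\|H(\cdot,t)\|_{L^p(\mu)}},\qquad d\mu=\frac{\varphi^{-1}dx}{\int_{\mathbb S^n}\varphi^{-1}dx}.
$$

**Theorem** (Ivaki [I, Theorem 1.1]). *Let $1\le k<n$ and $p\ge k+1$. Suppose that $\psi=\varphi^{1/(p+k-1)}$ satisfies $A[\psi]>0$. Then (1) has a unique smooth, closed, strictly convex solution, defined for all $t\ge0$. As $t\to\infty$, $\tilde M_t$ converges in $C^\infty$ to a smooth, closed, strictly convex hypersurface. Its support function $h_\infty$ is positive and solves*
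$$
\varphi\, h_\infty^{1-p}\,\sigma_k(A[h_\infty])=\mathrm{const}>0. \tag{2}
$$

### Previous proofs

Hu, Ma and Shen [HMS] solved (2) for $p\ge k+1$ and $A[\psi]\ge0$, using the constant rank method of Guan and Ma [GM]. Ivaki's proof of the flow theorem avoids that method. It works with a nonlocal normalized flow and uses:

- a monotone functional and bounds for the nonlocal term;
- a speed bound;
- a parabolic gradient estimate, with separate cases $p>k+1$ and $p=k+1$;
- a curvature estimate based on the evolution equations of the radii tensor and its inverse;
- uniqueness for (2), to pass from subsequential to full convergence.

Sheng and Yi [SY] extend this scheme to powers of $\sigma_k$, using the Alexandrov–Fenchel inequality. Ding and Li [DL] treat more general speeds and remove the nonlocal term by an explicit rescaling. For (1) with $k<n$ their theorem requires $p>k+1$, and they point to the $C^0$ estimate and convergence as the obstacles in the critical case. For a related contracting flow in its supercritical range, Sheng, Sheng and Yang [SSY] obtain exponential convergence from the decay of the logarithmic time derivative of the support function.

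### What is new

1. **A static $C^0$ estimate** (Step 2). For a single convex body, $\sigma_k(A[h])\le Kh^k$ already bounds $\max h/\min h$. One barrier proves this. It replaces the parabolic gradient estimate and allows the explicit rescaling to be used at $p=k+1$.
2. **A curvature estimate from one tangent plane** (Step 3). The flow says that $\psi$ is a weighted geometric mean of the speed, the support function and $\sigma_k^{-1/k}$. Concavity of this mean replaces the tensor evolution equations and the completions of squares. It also explains the exponent $1/(p+k-1)$.
3. **Direct convergence for all $p\ge k+1$** (Step 5). The linear equation that bounds the speed also gives convergence, exponentially in the rescaled time. This removes both the functional and the uniqueness theorem.

Several ingredients are borrowed. The rescaling is that of [SY, DL]. The speed quantity in Step 1 and the test function in Step 3 are those of [I], where the latter is traced to Urbas. The barrier in Step 2 is of Hopf's exponential type. Step 4 is a standard argument; compare [BIS2]. Step 5 argues as in [SSY] when $p>k+1$, and uses Cao's Harnack argument [C] when $p=k+1$.

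Section 4, which is not needed for the Theorem, also proves Ivaki's companion result for $k=n$. We do not treat his separate result for $\varphi\equiv1$ in the range $2<p<k+1$.

## 2. Standard facts

Besides the maximum principle, short-time existence and uniqueness for strictly parabolic scalar equations, and Schauder estimates (see [L]), we use the following facts.

**(F1) Codazzi and Ricci identities** (see [U]). For $A=A[f]$, in an orthonormal frame, $A_{ij,l}$ is totally symmetric, and
$$A_{ii,jj}-A_{ii}=A_{jj,ii}-A_{jj}\qquad\text{(no summation)}.$$

**(F2) Concavity.** On positive definite matrices, the functions $\sigma_k^{1/k}$ and $G(W)=\sigma_k(W^{-1})^{-1/k}$ are concave and $1$-homogeneous. At a diagonal matrix their gradients are diagonal and positive definite.

Both statements are classical. To see the concavity of $G$, note that $\sigma_k(W^{-1})$ is a sum of log-convex monomials in the eigenvalues of $W$. A symmetric convex function of the eigenvalues is a convex function of the matrix [D]. So $\{G\ge1\}$ is convex, and homogeneity gives concavity.

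**(F3) Krylov–Safonov estimates** [KS; L, Chapter VII]. Let $v$ be a smooth solution of $v_\tau=a^{ij}v_{ij}+b^iv_i+b^0v$ on $\mathbb S^n\times[0,T)$, where $K^{-1}g\le a\le Kg$ and $|b|,|b^0|\le K$.

- For some $\alpha=\alpha(n,K)>0$, the parabolic $C^\alpha$ norm of $v$ on $\mathbb S^n\times[\varepsilon,T)$ is at most $C(n,K,\varepsilon)\sup|v|$.
- If $b^0=0$ and $v\ge0$ on $\mathbb S^n\times[s,s+2]$, then $\max v(\cdot,s+1)\le C(n,K)\min v(\cdot,s+2)$.

**(F4) Evans–Krylov–Caffarelli estimate** [CC, Theorems 6.6 and 8.1]. Let $\mathcal F(P,x)$ be concave and uniformly elliptic in the symmetric matrix $P$, with
$$|\mathcal F(P,x)-\mathcal F(P,y)|\le K(1+|P|)|x-y|^\alpha .$$
If $\mathcal F(D^2v,x)=0$ in the unit ball and $\|v\|_{C^2}\le K$, then $v$ is bounded in $C^{2,\alpha'}$ on the ball of radius $1/2$. The bound and $\alpha'>0$ depend only on $n,K,\alpha$ and the ellipticity constants.

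## 3. Proof of the Theorem

As usual [U], for strictly convex hypersurfaces (1) is equivalent to
$$H_t=\varphi H^{2-p}\sigma_k(A[H]).$$
One recovers $X$ by composing $x\mapsto\nabla H+Hx$ with the flow of the vector field $-A[H]^{-1}\nabla H_t$, started from the Gauss map of $M_0$.

Put
$$
m=p-k-1\ge0,\qquad t=\int_0^\tau e^{ms}\,ds,\qquad h(\cdot,\tau)=e^{-\tau}H(\cdot,t),\qquad A=A[h].
$$
The equation becomes
$$
h_\tau+h=\varphi h^{2-p}\sigma_k(A). \tag{3}
$$
It is strictly parabolic while $h>0$ and $A>0$, so it has a unique smooth solution in this class on a maximal interval $[0,T)$. Below, $c$ and $C$ denote positive constants depending only on $n,k,p,\varphi,M_0$.

With
$$u=\log h,\qquad B=A/h=\nabla^2u+du\otimes du+g,$$
equation (3) reads
$$
w:=u_\tau=Q-1,\qquad Q:=\varphi e^{-mu}\sigma_k(B). \tag{4}
$$
The support function of $\tilde M_t$ is $\tilde h=h/\rho$, where $\rho(\tau)=\|h(\cdot,\tau)\|_{L^p(\mu)}$. We have $\rho'/\rho=\int w\,\tilde h^p\,d\mu$ and $\int\tilde h^p\,d\mu=1$. Hence, at each time,
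$$
\min h\le\rho\le\max h,\qquad \min w\le\rho'/\rho\le\max w. \tag{5}
$$

### Step 1. The speed

Differentiating (4) in $\tau$ gives
$$
w_\tau=a^{ij}(w_{ij}+2u_iw_j)-mQw,\qquad a^{ij}=\varphi h^{-m}\frac{\partial\sigma_k}{\partial B_{ij}}>0. \tag{6}
$$
Since $mQ\ge0$, the maximum principle keeps $w$ between $\min\{0,\min w(\cdot,0)\}>-1$ and $\max\{0,\max w(\cdot,0)\}$. Thus
$$
c\le Q\le C. \tag{7}
$$
At a spatial maximum of $h$ we have $0<B\le g$, so $h^m=\varphi\sigma_k(B)/Q\le C$ there. As $m\ge0$, it follows that $h^m\le C$ everywhere. Therefore
$$
\sigma_k(B)=Qh^m/\varphi\le C. \tag{8}
$$

### Step 2. The support function

**Lemma.** *Let $h\in C^\infty(\mathbb S^n)$ be positive, with $B=A[h]/h>0$ and $\sigma_k(B)\le K$. Then $\max h\le C(n,k,K)\min h$.*

*Proof.* Let $h$ attain its maximum at $z$, and put $\ell(x)=\langle x,z\rangle$. The point $\nabla h(z)+h(z)z=h(z)z$ lies on the hypersurface with support function $h$, so $h\ge h(z)\ell$.

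Fix $N\ge1$ with $\binom nk^{-1}2^{1-k}N>K$, and let $y$ minimize $\log h-N\ell$. Since $\nabla^2\ell=-\ell g$, at $y$ we have
$$
B\ge(1-N\ell)\,g+N^2\,d\ell\otimes d\ell .
$$
Suppose $\ell(y)\le1/(2N)$. Then all eigenvalues of $B(y)$ are at least $1/2$. Since $|\nabla\ell|^2=1-\ell^2$, the largest is at least
$$
(1-N\ell)+N^2(1-\ell^2)\ge N|\ell|+N(1-\ell^2)\ge N .
$$
This gives $\sigma_k(B(y))>K$, a contradiction. So $\ell(y)>1/(2N)$, and by the choice of $y$,
$$
\min h\ge e^{-2N}h(y)\ge \frac{e^{-2N}}{2N}\,h(z).\qquad\square
$$

By (8), the Lemma applies at every time. Also $|\nabla h|\le\max h$, because $\nabla h+hx$ is a point of the hypersurface. With (5) we obtain
$$
c\le\tilde h\le C,\qquad|\nabla u|\le C. \tag{9}
$$

### Step 3. The curvature

We claim that
$$
cg\le B\le Cg. \tag{10}
$$
By (8), the upper bound follows from the lower bound.

Let $W=A^{-1}$ and let $\kappa$ be its largest eigenvalue. The least eigenvalue of $B$ is $1/(h\kappa)$. By (9), it suffices to bound
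$$Z=\rho^2\kappa/h=h\kappa/\tilde h^2.$$
Fix $T'<T$, and let $Z$ attain its maximum over $\mathbb S^n\times[0,T']$ at $(x_0,\tau_0)$. We may assume $\tau_0>0$.

Choose an orthonormal basis $e_i$ at $x_0$ in which $A(x_0,\tau_0)$ is diagonal, with entries $\lambda_1\le\dots\le\lambda_n$. Extend it to a time-independent local frame by parallel transport along geodesics from $x_0$. Since $W_{11}\le\kappa$, the smooth function $\rho^2W_{11}/h$ is also maximal at $(x_0,\tau_0)$. We must bound
$$\theta=\lambda_1/h(x_0,\tau_0)$$
from below.

For a function $f$, write $D_if=f''+f$ at $(x_0,\tau_0)$, where primes are derivatives along the geodesic with initial velocity $e_i$. Thus $D_if=A[f]_{ii}$. If $f_1\le f_2$ near $x_0$ at time $\tau_0$, with equality at $x_0$, then $D_if_1\le D_if_2$.

Differentiating $W=A^{-1}$ twice gives $W''=-WA''W+2WA'WA'W$. Hence
$$
\lambda_i^2D_jW_{ii}=A_{ii}-A_{ii,jj}+2\sum_l\frac{A_{il,j}^2}{\lambda_l}.
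$$
By (F1), the right side is symmetric in $i$ and $j$. In particular,
$$
\lambda_i^2\,D_1W_{ii}=\lambda_1^2\,D_iW_{11}. \tag{11}
$$

Put $S=h_\tau+h=Qh$. At $(x_0,\tau_0)$ we have
$$
D_1h=\theta h,\qquad D_1W_{ii}\le\theta W_{ii},\qquad D_1S\le C\theta S. \tag{12}
$$
The three relations are proved as follows.

- The first is the definition of $\theta$.
- Maximality in space says that a constant multiple of $h$ touches $W_{11}$ from above at $x_0$. So $D_iW_{11}\le (W_{11}/h)D_ih=\lambda_i/(\lambda_1h)$. Now (11) gives the second.
- Maximality in time, with (5) and (7), gives $\partial_\tau A_{11}/\lambda_1\le2\rho'/\rho-w\le C$. So $D_1S=\partial_\tau A_{11}+\lambda_1\le C\lambda_1\le C\theta S$.

Now write the flow (3) as
$$
\psi=\Phi(S,h,W):=\big(S\,h^{p-2}\,G(W)^k\big)^{1/(p+k-1)}.
$$
The exponents $1$, $p-2$ and $k$ are nonnegative and sum to $p+k-1$. So $\Phi$ is a weighted geometric mean of $S$, $h$ and $G(W)$. By (F2), it is concave and $1$-homogeneous in $(S,h,W)$. It therefore lies below its tangent plane at $(S,h,W)(x_0,\tau_0)$, and this plane passes through the origin. Thus there are constants $\beta,\beta',\gamma_i\ge0$ such that, at time $\tau_0$,
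$$
\psi\le\beta S+\beta'h+\sum_i\gamma_iW_{ii}\quad\text{near }x_0,\qquad\text{with equality at }x_0 .
$$
Applying $D_1$ and using $A[\psi]>0$ and (12), we get
$$
c\psi\le D_1\psi\le C\theta\Big(\beta S+\beta'h+\sum_i\gamma_iW_{ii}\Big)=C\theta\psi .
$$
Hence $\theta\ge c$. So $Z\le C$ independently of $T'$, which proves (10).

### Step 4. Regularity and long-time existence

By (9) and (10), $\log\tilde h$ is bounded in $C^2(\mathbb S^n)$. By (4), (7) and (10), $c\le h^m\le C$. So (6) is uniformly parabolic with bounded coefficients. The solution is smooth near $\tau=0$, so we need only estimates that are interior in time. By (F3), $w$, and hence $Q$, is uniformly Hölder continuous.

On each time slice,
$$\sigma_k^{1/k}(B)=f:=(Qh^m/\varphi)^{1/k},$$
and $f$ is uniformly bounded in $C^\alpha$. Let $F$ be the infimum of the tangent planes of $\sigma_k^{1/k}$ at the matrices satisfying (10). Then $F$ is concave and uniformly elliptic on all symmetric matrices, and $F(B)=\sigma_k^{1/k}(B)$.

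In a coordinate chart, $B$ is the coordinate Hessian of $\log\tilde h$ plus a uniformly Lipschitz matrix $E(x)$. So (F4) applies to
$$\mathcal F(P,x)=F\big(g^{-1/2}(P+E(x))g^{-1/2}\big)-f(x),$$
and bounds $\log\tilde h$ in $C^{2,\alpha'}(\mathbb S^n)$. Since $|u_\tau|\le C$, interpolation gives
$$
\|u(\cdot,\tau)-u(\cdot,\tau')\|_{C^2}\le C|\tau-\tau'|^{\alpha'/(2+\alpha')}\qquad\text{for }|\tau-\tau'|\le1 .
$$

The linear equations obtained by differentiating (4) in space therefore have uniformly Hölder coefficients and right sides. Here $u$ itself enters only through $e^{-mu}=h^{-m}$, which is bounded above and below. Schauder estimates now bound all derivatives of $u$ of positive order, uniformly on $[0,T)$.

If $T$ were finite, $u$ would also be bounded. It would extend smoothly to time $T$ with $B\ge cg$, and the solution could be continued. Hence $T=\infty$, and (1) has a solution for all $t\ge0$. Moreover, $\log\tilde h$ is uniformly bounded in every $C^j(\mathbb S^n)$.

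### Step 5. Convergence

We claim that, for some $\delta>0$,
$$
\operatorname{osc}w(\cdot,\tau)\le Ce^{-\delta\tau}. \tag{13}
$$
If $m>0$, then $mQ\ge c$ in (6), and the maximum principle gives $|w|\le Ce^{-c\tau}$.

If $m=0$, then for each $s\ge0$ the function $v=w-\min w(\cdot,s)$ solves the linear equation (6). It is nonnegative for $\tau\ge s$, and its maximum is nonincreasing. The Harnack inequality in (F3) gives
$$
\operatorname{osc}w(\cdot,s+2)\le(1-C^{-1})\max v(\cdot,s+1)\le(1-C^{-1})\operatorname{osc}w(\cdot,s).
$$
Iterating proves (13).

By (5) and (13),
$$|\partial_\tau\log\tilde h|=|w-\rho'/\rho|\le Ce^{-\delta\tau}.$$
So $\tilde h$ converges uniformly, at rate $e^{-\delta\tau}$, to a positive function $h_\infty$. Interpolating with the $C^{2j}$ bounds of Step 4 gives
$$
\|\tilde h(\cdot,\tau)-h_\infty\|_{C^j}\le C_je^{-\delta\tau/2}\qquad\text{for every }j .
$$
By (10), $A[h_\infty]\ge ch_\infty g>0$. So $h_\infty$ is the support function of a smooth, closed, strictly convex hypersurface, and the parametrizations $\nabla\tilde h+\tilde hx$ of $\tilde M_t$ converge smoothly to its parametrization.

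Finally,
$$\varphi\tilde h^{1-p}\sigma_k(A[\tilde h])=\rho^mQ .$$
By (7) and (13), the ratio of the maximum to the minimum of this function tends to $1$. Its limit $\varphi h_\infty^{1-p}\sigma_k(A[h_\infty])$ is positive, so it is a positive constant. This is (2). $\blacksquare$

## 4. The case $k=n$

**Proposition** ([I, Theorem 1.2]). *If $k=n$ and $p\ge n+1$, the conclusions of the Theorem hold for every positive $\varphi\in C^\infty(\mathbb S^n)$.*

Ivaki's proof imports a curvature estimate from [BIS1]. A short computation of Pogorelov type, based on (11), suffices instead.

*Proof.* Section 3 did not use $k<n$, and it used $A[\psi]>0$ only to bound $\theta$ from below. Repeat Step 3 with
$$Z=\rho\kappa e^{-N\tilde h},$$
where $N\ge1$ is to be chosen. The constants below do not depend on $N$.

At the maximum point, maximality in time gives $\partial_\tau A_{11}/\lambda_1\le\rho'/\rho-N\tilde h_\tau\le CN$. Hence
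$$
(\log S)_{11}\le D_1S/S\le CN\theta,\qquad(\log h)_{11}\le D_1h/h=\theta .
$$
Maximality in space gives $(\log W_{11})_{ii}\le N\tilde h_{ii}=N(\lambda_i-h)/\rho$. By (11) and $\lambda_1\le\lambda_i$, we have $\lambda_i^2W_{ii,11}\le\lambda_1^2W_{11,ii}$. Keeping only the terms $j=1$ in the double sum below and using (F1), we get
$$
\begin{aligned}
(\log\det W)_{11}&=\sum_i\lambda_iW_{ii,11}-\sum_{i,j}\frac{A_{ij,1}^2}{\lambda_i\lambda_j}
\le\sum_i\frac{\lambda_1}{\lambda_i}\Big(\lambda_1W_{11,ii}-\frac{A_{11,i}^2}{\lambda_1^2}\Big)\\
&=\sum_i\frac{\lambda_1}{\lambda_i}(\log W_{11})_{ii}\le N\tilde h\,(n\theta-1).
\end{aligned}
$$
By (3), $\varphi=Sh^{p-2}\det W$. Adding the estimates and using (9) gives
$$-C\le(\log\varphi)_{11}\le CN\theta-cN .$$
For a sufficiently large fixed $N$, this yields $\theta\ge c$. So $Z$ is bounded and (10) holds. Steps 4 and 5 apply unchanged. $\blacksquare$
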